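\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\roman*),leftmargin=2.2em}

\newcommand{\R}{\mathbb R}
\newcommand{\Hh}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\fl}{{\lfloor d/2\rfloor}}
\newcommand{\ce}{{\lceil d/2\rceil}}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\MCP}{MCP}
\DeclareMathOperator{\CD}{CD}
\DeclareMathOperator{\QCD}{QCD}
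\DeclareMathOperator{\CGTD}{CGTD}
\DeclareMathOperator{\Ric}{Ric}

\title[Polynomial densities on isometric leaves]{Polynomial densities and sharp
interpolation inequalities on isometric leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the geometric conditional density on almost every isometric leaf
of an arbitrary nonexpansive map is a polynomial of degree at most the
codimension $d$ of the leaf, and that it satisfies a sharp two-point inequality.
This upgrades Ciosmak's inheritance of the measure contraction property to an
interpolation inequality along all optimal transports, with optimal exponent.
If the ambient measure satisfies $\CD(\kappa,N)$, the leaves satisfy Milman's
condition $\QCD(2^{\fl},\kappa,N)$, and the constant cannot be improved.
In codimension at most three we determine exactly which polynomials occur along
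a segment of a leaf. The polynomial structure and the inequalities extend to
fibres of maximal monotone relations.
\end{abstract}
\maketitle

\section{Introduction}

Klartag conjectured that the curvature-dimension condition survives
disintegration along the isometric leaves of a vector-valued nonexpansive map
\cite[Chapter~6]{K}. Ciosmak \cite{C} recently disproved this, and showed that
the weaker measure contraction property does survive. Two questions remain: what
do the conditional densities look like, and how much of the curvature-dimension
condition do they keep? We show that their geometric factor is always a
polynomial, and we find the optimal two-point inequality that it satisfies.

Let $u:\R^n\to\R^m$ be $1$-Lipschitz. Its \emph{leaves} are the maximal sets on
which it is an isometry. They are closed and convex, and they partition $\R^n$
up to a null set \cite{C21}. By \cite[Theorem~3.1]{C}, almost every leaf $S$ of
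dimension $k\ge1$ carries a \emph{geometric density} $g_S$, defined up to a
constant factor, such that the conditional measures of any finite measure
$\mu=h\lambda$ are
\begin{equation}\label{eq:cond}
 \mu_S=\mathrm{const}\cdot h\,g_S\,\Hh^k|_S .
\end{equation}
Here $\lambda$ is Lebesgue measure. Write $d=n-k$ and $x_t=(1-t)x_0+tx_1$. The
same theorem says that $\log g_S$ is locally Lipschitz on the relative interior
$\ri S$, and that
\begin{equation}\label{eq:old}
 g_S(x_t)\ge t^d g_S(x_1)\quad\text{for }x_0\in S,\ x_1\in\ri S,\ 0<t\le1.
\end{equation}
The inheritance of $\MCP(\kappa,N)$ in \cite[Theorem~A]{C} is deduced from
\eqref{eq:old}.

Leaves of dimension $0$ or $n$ carry Dirac masses or restrictions of $\mu$, so we
assume throughout that $1\le k\le n-1$. For $a,b\ge0$ and $M>0$ put
\[
 a\oplus_M b=\bigl(a^{1/M}+b^{1/M}\bigr)^M,\qquad a\oplus_0b=\max\{a,b\}.
\]
This quantity increases with $M$.

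\subsection{The geometric density}

\begin{maintheorem}[Polynomial densities]\label{thm:A}
Let $u:\R^n\to\R^m$ be $1$-Lipschitz. For almost every leaf $S$ of codimension
$d$ the following hold.
\begin{enumerate}
\item The density $g_S$ is the restriction of a polynomial of degree at most $d$.
\item For all $x_0,x_1\in S$ and $0<t<1$,
\begin{equation}\label{eq:two}
 g_S(x_t)\ge(1-t)^d g_S(x_0)\ \oplus_{\ce}\ t^d g_S(x_1).
\end{equation}
\end{enumerate}
Inequality \eqref{eq:two} is sharp for all $n,k,t$ and for every prescribed
positive value of $g_S(x_1)/g_S(x_0)$.
\end{maintheorem}

Inequality \eqref{eq:old} is \eqref{eq:two} with the exponent $\ce$ lowered to
$0$. With the exponent raised to $d$, it would say that $g_S^{1/d}$ is concave,
which is what Klartag's conjecture predicts. For $d=1$ we have $\ce=d$, and we
recover the affine densities of \cite[Theorem~6.2]{C}.

No regularity of the field of leaf directions is assumed. To prove (i), we
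construct from $u$ a family of norms, varying with the point and the scale, in
which this field obeys a uniform Lipschitz bound. A partition of unity then
encloses any compact family of leaf sections in a slightly larger Lipschitz
family of disjoint affine sections, whose slices have polynomial volume. To
prove (ii), we approximate the correspondence between two slices by optimal
transport plans for a cost built from $u$. The Jacobian polynomials of these
plans have no zeros in a half-plane.

\subsection{Interpolation inequalities on leaves}

Let $s_a$ solve $s_a''+as_a=0$ with $s_a(0)=0$ and $s_a'(0)=1$, and put
\[
 \beta^{(t)}(r)=t\left(\frac{s_{\kappa/(N-1)}(tr)}{s_{\kappa/(N-1)}(r)}\right)^{N-1},
 \qquad\beta^{(t)}(0)=t^N .
\]
Let $\eta$ be a finite measure with convex support, equivalent to Hausdorff
measure on that support. Take compactly supported probability measures
$\eta_0,\eta_1\ll\eta$, let $\pi$ be their optimal coupling for the quadratic
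cost, and let $\rho_t\eta$ be the law of $x_t$ under $\pi$. Following Milman
\cite[Section~7.1]{M}, we say that $\eta$ satisfies $\CGTD(\kappa,N,M)$ if for
all such data and all $0<t<1$,
\begin{equation}\label{eq:cgtd}
 \frac1{\rho_t(x_t)}\ge
 \frac{\beta^{(1-t)}(|x_0-x_1|)}{\rho_0(x_0)}\ \oplus_M\
 \frac{\beta^{(t)}(|x_0-x_1|)}{\rho_1(x_1)}\qquad\pi\text{-almost everywhere}.
\end{equation}
The case $M=N$ is $\CD(\kappa,N)$. Omitting one of the two terms gives
$\MCP(\kappa,N)$. The quasi curvature-dimension condition $\QCD(Q,\kappa,N)$ is
\eqref{eq:cgtd} with $M=N$ and with the right side divided by $Q$. For $M\le N$,
Jensen's inequality shows that $\CGTD(\kappa,N,M)$ implies it with $Q=2^{N-M}$.

\begin{maintheorem}[Optimal inheritance]\label{thm:B}
Let $X\subset\R^n$ be closed and convex with nonempty interior, and let
$\mu=h\lambda|_X$ be finite, with $0<h<\infty$ almost everywhere. Let
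$\kappa\in\R$ and $n\le N<\infty$. For every $1$-Lipschitz $u:\R^n\to\R^m$, and
almost every leaf $S$ of dimension $k=n-d$ with respect to the quotient measure
of $\mu$, the following hold.
\begin{enumerate}
\item If $\mu$ satisfies $\MCP(\kappa,N)$, then $\mu_S$ satisfies
$\CGTD(\kappa,N,n-\fl)$.
\item If $\mu$ satisfies $\CD(\kappa,N)$, then $\mu_S$ satisfies
$\CGTD(\kappa,N,N-\fl)$, and hence $\QCD(2^{\fl},\kappa,N)$. Moreover, some
$\CD(\kappa,N)$ measure $\mu_S'$ satisfies
\[
 \mu_S\le\mu_S'\le(k+1)^{\fl}\mu_S .
\]
\end{enumerate}
For $\kappa=0$ and all $n,k,N$, the exponents $n-\fl$ and $N-\fl$ and the
constant $2^{\fl}$ are optimal.
\end{maintheorem}

Part (i) has the hypotheses of \cite[Theorem~A]{C} and a stronger conclusion.
Part (ii) says that Klartag's conjecture is true up to a factor depending only
on the dimension and codimension of the leaf. It also makes the functional
inequalities for $\QCD$ spaces in \cite{M} available on the leaves.

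\subsection{Which polynomials occur}

Let $\Delta=\{s\in\mathbb C:|s-\frac12|\le\frac12\}$. Call a leaf $S$
\emph{nondegenerate} if, at $\Hh^k$-almost every point of $S$, the map $u$ is
differentiable and $\Id-Du^*Du$ has rank $d$. In other words, $Du$ preserves
length only in the directions of the leaf.

\begin{maintheorem}[Zeros of the density]\label{thm:C}
For almost every leaf $S$ that has codimension $d\le3$ or is nondegenerate, and
for all $x_0,x_1\in\ri S$, the polynomial $P(s)=g_S(x_s)/g_S(x_0)$ has no zeros
in $\Delta$.

Conversely, for all $n$ and $k$, every real polynomial $P$ of degree at most $d$
with $P(0)=1$ and without zeros in $\Delta$ arises in this way, on a
non-negligible family of $k$-dimensional leaves of some $1$-Lipschitz map.
\end{maintheorem}

Thus the densities along segments are completely classified in codimension at
most three, and in particular on all leaves in $\R^4$.
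Corollary~\ref{cor:ric} derives from this a sharp pointwise bound for the loss of
curvature. We have not been able to decide whether the first assertion of
Theorem~\ref{thm:C} holds for degenerate leaves of codimension $d\ge4$.
Theorems~\ref{thm:A} and~\ref{thm:B} have no such restriction.

\subsection{Monotone fibres}

\begin{maintheorem}[Monotone fibres]\label{thm:D}
Let $\mathcal A:\R^n\rightrightarrows\R^n$ be maximal monotone, and let
$\mu=h\lambda$ be finite and concentrated on $\dom\mathcal A$. Disintegrate $\mu$
with respect to a Borel selection of $\mathcal A$. For almost every label $p$
whose fibre $F_p=\mathcal A^{-1}(p)$ has dimension $k=n-d$,
\[
 \mu_p=\mathrm{const}\cdot h\,g_p\,\Hh^k|_{F_p},
\]
where $g_p$ is a polynomial of degree at most $d$ that is positive on $\ri F_p$
and satisfies \eqref{eq:two} on $F_p$. Under the ambient hypotheses of
Theorem~\ref{thm:B}, its assertions (i) and (ii) hold for $\mu_p$.
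\end{maintheorem}

This strengthens \cite[Theorem~B]{C}. We make no claim of sharpness for this
class of decompositions.

\subsection{Relation to previous work}

Leaves inherit $\CD(\kappa,N)$ when $u$ is scalar \cite{K}, when $k=m$
\cite{C21}, and when $d=1$ \cite{C}. For fibres of convex gradients, Caravenna
and Daneri \cite{CD} obtained estimates of the type \eqref{eq:old}. A companion
paper announced in \cite[Section~1.4]{C} shows, by means of mixed
Monge--Amp\`ere measures, that the densities on those fibres are polynomials
with concave $d$th root. We do not use that result. To our knowledge, for
general nonexpansive maps and monotone relations, \eqref{eq:old} and its
consequences were the strongest information available.

We take from \cite{C} the disintegration \eqref{eq:cond}, its charts, and the
resolvent limit. The idea of minimising the defect $c_u$ below also comes from
\cite{C}, where it is used with finite targets. Our norms are modelled on
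Macbeath regions \cite{Mac}, and the partition of unity is the usual one for a
slowly varying metric \cite[Section~1.4]{H}. The Lipschitz parametrisation of an
optimal plan goes back to Minty; for general costs see McCann, Pass and Warren
\cite{MPW}. Inequalities of the form \eqref{eq:cgtd} with $M<N$ are known from
sub-Riemannian geometry \cite{BKS,BR}. The comparison with a concave envelope
follows Milman \cite{M}.

Section~\ref{sec:charts} recalls the charts. Sections~\ref{sec:poly}
and~\ref{sec:two} prove the two parts of Theorem~\ref{thm:A}.
Sections~\ref{sec:inherit}, \ref{sec:zeros} and~\ref{sec:mono} treat inheritance,
zeros and monotone fibres. The examples, and all the sharpness statements, are in
Section~\ref{sec:examples}.

\section{Leaf geometry and charts}\label{sec:charts}

For a $1$-Lipschitz map $v$ put
\[
 c_v(x,y)=|x-y|^2-|v(x)-v(y)|^2\ge0,
\]
and write $c=c_u$. We use two facts from \cite[Section~2.1]{C}. The function
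$c(\cdot,y)$ is affine on each leaf. If $x\in\ri S$, then
\begin{equation}\label{eq:zero}
 c(x,y)=0\quad\text{if and only if}\quad y\in S.
\end{equation}
A family of leaves is negligible if its union is Lebesgue-negligible. By
\eqref{eq:cond}, a Lebesgue-negligible set meets almost every $k$-dimensional
leaf in an $\Hh^k$-negligible set.

The next statement collects Proposition~3.4, Lemma~3.5 and the proof of
Theorem~3.1 of \cite{C}.

\begin{proposition}[Ciosmak]\label{prop:charts}
There is a countable family of charts of the following kind. In suitable
orthonormal coordinates $\R^n=\R^k\times\R^d$, a chart consists of bounded open
convex sets $C,D\subset\R^k$ with $\overline C\subset D$, a compact set $A$
labelling distinct $k$-dimensional leaves $S_a$, and a continuous injection
$\Phi:A\times D\to\R^n$, affine in the second variable, with
\[
 \Phi(a,q)\in\ri S_a\cap(\{q\}\times\R^d).
\]
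It carries a finite measure $\zeta$ on $A$ and a Borel function $f$ on
$A\times C$, continuous in $q$ and bounded between positive constants, such that
\begin{equation}\label{eq:slice}
 \Hh^d(\Phi(E,q))=\int_Ef(a,q)\,d\zeta(a)
 \quad\text{for all Borel }E\subset A\text{ and all }q\in C.
\end{equation}
Suppose that a $\zeta$-negligible set of labels is discarded from each chart.
Then for almost every $k$-dimensional leaf $S$, any two points of $\ri S$ lie in
a section $\Phi(a,C)$ with $S_a=S$ and $a$ not discarded, and
$g_S(\Phi(a,\cdot))$ is a constant multiple of $f(a,\cdot)$.
\end{proposition}

We call vectors in $\{0\}\times\R^d$ \emph{vertical}. No nonzero vertical vector
is tangent to a leaf of the chart. We shall also use H\"older's inequality in the
form
\begin{equation}\label{eq:holder}
 (a\oplus_Mb)(a'\oplus_{M'}b')\ge aa'\oplus_{M+M'}bb'\qquad(M,M'\ge0).
\end{equation}

\section{Polynomiality of the geometric density}\label{sec:poly}

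\subsection{Norms adapted to the map}

Fix a chart and a closed ball $B$ whose interior contains the bounded set
$\Phi(A\times D)$. Let $\mathcal P$ be the set of finitely supported probability
measures on $B$. For $\sigma\in\mathcal P$ with barycentre $b(\sigma)$, put
\[
 \E(\sigma)=\frac12\iint c\,d\sigma\,d\sigma
 =\int\bigl(|y|^2-|u(y)|^2\bigr)d\sigma(y)-|b(\sigma)|^2
  +\Bigl|\int u\,d\sigma\Bigr|^2 .
\]
Since $c\ge0$, the first expression shows that
$\E(\sigma')\le4\E(\sigma)$ whenever $\sigma'\le2\sigma$. The second shows that
$\E$ is convex on the measures with a given barycentre. It also gives, for
$x=b(\sigma)$,
\begin{equation}\label{eq:var}
 \int c(y,x)\,d\sigma(y)=\E(\sigma)-\Bigl|u(x)-\int u\,d\sigma\Bigr|^2\le\E(\sigma).
\end{equation}

For $\epsilon>0$ and $x$ in the interior of $B$, define
\[
 K_\epsilon(x)=\{b(\sigma')-x:\ \sigma,\sigma'\in\mathcal P,\ b(\sigma)=x,\
 \E(\sigma)\le\epsilon,\ \sigma'\le2\sigma\}.
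\]
This set lies in $B-x$, and it is convex by the convexity of $\E$. It is
symmetric, because $\sigma'$ may be replaced by $2\sigma-\sigma'$. Taking
$\sigma=\frac12(\delta_{x+v}+\delta_{x-v})$ and $\sigma'=\delta_{x+v}$, we see that
\begin{equation}\label{eq:sym}
 v\in K_\epsilon(x)\quad\text{if }x\pm v\in B\text{ and }c(x+v,x-v)\le4\epsilon .
\end{equation}
In particular $K_\epsilon(x)$ contains the Euclidean ball of radius
$\min\{\sqrt\epsilon,\operatorname{dist}(x,\partial B)\}$ about the origin. Its
gauge is therefore a norm, which we denote by $\norm{\cdot}_x$, suppressing
$\epsilon$.

\begin{lemma}[Slow variation]\label{lem:slow}
If $\norm{x'-x}_x<1/16$, then $x'$ is interior to $B$ and
\[
 \tfrac18\norm{\cdot}_x\le\norm{\cdot}_{x'}\le8\norm{\cdot}_x .
\]
\end{lemma}

\begin{proof}
Assume first only that $\norm{x'-x}_x<1/2$. Then $x'=x+w/2$ with
$w\in K_\epsilon(x)$, so $x'$ is interior to $B$. Let $w$ be represented by the
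pair $(\sigma,\sigma')$, and let $v\in K_\epsilon(x)$ be represented by
$(\tau,\tau')$. Put
\[
 \rho=\tfrac12(\sigma'+\tau),\qquad\rho'=\tfrac12(\sigma'+\tau').
\]
Then $b(\rho)=x'$, $b(\rho')=x'+v/2$ and $\rho'\le2\rho$. Since
$\rho\le\sigma+\tau$, we have
$\E(\rho)\le4\E(\frac12(\sigma+\tau))\le4\epsilon$. By convexity,
$\E(\frac34\delta_{x'}+\frac14\rho)\le\epsilon$. Hence the pair
\[
 \bigl(\tfrac34\delta_{x'}+\tfrac14\rho,\ \tfrac34\delta_{x'}+\tfrac14\rho'\bigr)
\]
shows that $v/8\in K_\epsilon(x')$. Thus $\norm{\cdot}_{x'}\le8\norm{\cdot}_x$.
If $\norm{x'-x}_x<1/16$, this gives $\norm{x-x'}_{x'}<1/2$, and we may exchange
$x$ and $x'$.
\end{proof}

\begin{lemma}[Transverse shrinking]\label{lem:shrink}
Fix $q\in C$. Let $\omega(\epsilon)$ be the supremum of $|v|$ over all
$x\in\Phi(A,q)$ and all vertical $v\in K_\epsilon(x)$. Then
$\omega(\epsilon)\to0$ as $\epsilon\to0$.
\end{lemma}

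\begin{proof}
Let $\epsilon_j\to0$, and let the vertical vectors $v_j\in K_{\epsilon_j}(x_j)$
be represented by $(\sigma_j,\sigma_j')$. Along a subsequence,
$x_j\to x=\Phi(a,q)$, $v_j\to v$, and the measures converge weakly to
$\sigma,\sigma'$ with $\sigma'\le2\sigma$. By \eqref{eq:var},
$\int c(y,x)\,d\sigma(y)=0$. By \eqref{eq:zero}, both $\sigma$ and $\sigma'$ are
concentrated on $S_a$. So the vertical vector $v=b(\sigma')-x$ is tangent to
$S_a$, and $v=0$.
\end{proof}

\subsection{Volumes of slices}

\begin{proposition}\label{prop:poly}
For every compact $E\subset A$, the function $q\mapsto\Hh^d(\Phi(E,q))$ on $C$ is
a polynomial of degree at most $d$.
\end{proposition}

\begin{proof}
Since $C$ is connected, it suffices to work near one point of $C$. Translate so
that this point is $0$, and choose $r>0$ with $\{|q|\le r\}\subset C$. Put
$H=\{0\}\times\R^d$ and identify $a$ with $\Phi(a,0)\in H$. Then
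$\Phi(a,q)=a+L_aq$, where $L_a$ is linear and $L_aq\in\{q\}\times\R^d$. The
defect $c$ vanishes on pairs of points of a leaf, so \eqref{eq:sym} gives
\begin{equation}\label{eq:La}
 \norm{L_aq}_a\le|q|/r\quad\text{for every }\epsilon>0.
\end{equation}

\textbf{Step 1: a Lipschitz family of sections.}
Fix $\epsilon>0$ and put $\alpha=1/100$. Choose points $a_1,a_2,\ldots\in E$
successively, with $\norm{a_j-a_i}_{a_i}\ge\alpha$ for $i<j$. The norms at points
of $E$ are bounded by a fixed multiple of the Euclidean norm, so the process
stops. Each $a\in E$ then satisfies $\norm{a-a_i}_{a_i}<\alpha$ for some $i$.
Define
\[
 U=\bigcup_i\{z\in H:\norm{z-a_i}_{a_i}<2\alpha\},\qquad
 \phi_i(z)=\bigl(3\alpha-\norm{z-a_i}_{a_i}\bigr)_+ .
\]
On $U$ we have $\sum_i\phi_i\ge\alpha$, so we may put
\[
 L(z)=\frac{\sum_i\phi_i(z)L_{a_i}}{\sum_i\phi_i(z)},\qquad
 \Psi_q(z)=z+L(z)q\in\{q\}\times\R^d .
\]
The map $L$ is Lipschitz on the bounded open set $U\subset H$.

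If $\phi_i(z)>0$, then by Lemma~\ref{lem:slow} the norms at $z$ and $a_i$ agree
within a factor $8$. With \eqref{eq:La}, this gives
\begin{equation}\label{eq:L0}
 \norm{L(z)q}_z\le8|q|/r\quad\text{for }z\in U.
\end{equation}
In the norm $\norm{\cdot}_z$, the points $a_i$ with $\phi_i(z)>0$ are
$\alpha/8$-separated and lie within $24\alpha$ of $z$. Comparing volumes in $H$,
we find that there are at most $385^d$ of them.

Now let $z,z'\in U$ with $\norm{z'-z}_z<1/16$. If $\phi_i$ is positive at $z$ or
at $z'$, the norms at $a_i$ and $z$ agree within a factor $64$. Hence
$|\phi_i(z')-\phi_i(z)|\le64\norm{z'-z}_z$ and $\norm{L_{a_i}q}_z\le64|q|/r$.
Summing over these at most $2\cdot385^d$ indices, we obtain
\begin{equation}\label{eq:L1}
 \norm{(L(z')-L(z))q}_z\le\Lambda|q|\,\norm{z'-z}_z ,
\end{equation}
with $\Lambda$ depending only on $d$ and $r$. Fix $\delta\in(0,10^{-5}r]$ with
$\Lambda\delta<1$, and let $|q|<\delta$ from now on. The number $\delta$ does not
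depend on $\epsilon$.

\textbf{Step 2: the volume of $\Psi_q(U)$ is a polynomial.}
Suppose that $\Psi_q(z)=\Psi_q(z')=y$. By \eqref{eq:L0} and
Lemma~\ref{lem:slow}, the norms at $z$ and at $z'$ both agree with the norm at
$y$ within a factor $8$. Therefore
\[
 \norm{z'-z}_z\le\norm{y-z}_z+64\norm{y-z'}_{z'}\le520\,\delta/r<1/16 .
\]
Since $z-z'=(L(z')-L(z))q$, inequality \eqref{eq:L1} forces $z=z'$. So $\Psi_q$
is injective. By \eqref{eq:L1} again, wherever $L$ is differentiable, the linear
map $D_z(L(z)q):H\to H$ has operator norm less than one for $\norm{\cdot}_z$.
Hence the Jacobian determinant of $\Psi_q$ is positive, and the area formula
gives
\[
 \Hh^d(\Psi_q(U))=\int_U\det\bigl(\Id+D_z(L(z)q)\bigr)\,dz=:p_\epsilon(q).
\]
The function $p_\epsilon$ is a polynomial of degree at most $d$.

\textbf{Step 3: comparison with the slice.}
Let $a\in E$. The ball $\{z\in H:\norm{z-a}_a\le\alpha/8\}$ lies in $U$, by
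Lemma~\ref{lem:slow} and the choice of the points $a_i$. On this ball,
\eqref{eq:La} and \eqref{eq:L0} give
\[
 \norm{(L_a-L(z))q}_a\le65\,\delta/r\le\alpha/8 .
\]
So the continuous map $z\mapsto a+(L_a-L(z))q$ sends the ball into itself. At a
fixed point, $\Psi_q(z)=\Phi(a,q)$. By Brouwer's theorem,
$\Phi(E,q)\subset\Psi_q(U)$.

Conversely, let $z\in U$ and $\norm{z-a_i}_{a_i}<2\alpha$. The vector
$\Psi_q(z)-\Phi(a_i,q)$ is vertical, and its norm at $a_i$ is at most
$2\alpha+65\delta/r<1$. Thus $\Psi_q(U)$ lies within Euclidean distance
$\omega(\epsilon)$ of the compact set $\Phi(E,q)$.
Lemma~\ref{lem:shrink} now yields
\[
 \lim_{\epsilon\to0}p_\epsilon(q)=\Hh^d(\Phi(E,q))\quad\text{for }|q|<\delta .
\]
A finite pointwise limit, on an open set, of polynomials of degree at most $d$
is again such a polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(i)]
Choose points $q_j\in C$ and polynomials $e_j$ of degree at most $d$ such that
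$p=\sum_jp(q_j)e_j$ for every polynomial $p$ of degree at most $d$. By
Proposition~\ref{prop:poly} and \eqref{eq:slice}, for each $q\in C$ the function
\[
 a\longmapsto f(a,q)-\sum_je_j(q)f(a,q_j)
\]
has zero integral over every compact set. It therefore vanishes $\zeta$-almost
everywhere. Using a countable dense set of $q$ and continuity, we see that
$f(a,\cdot)$ is a polynomial of degree at most $d$ for almost every $a$. By
Proposition~\ref{prop:charts}, $g_S$ is locally such a polynomial on $\ri S$, for
almost every $S$. The set $\ri S$ is connected, and the assertion follows.
\end{proof}

\section{The two-point inequality}\label{sec:two}

On $\R^n\times\R^m$ consider the forms
\[
 [(x,p),(y,p')]=\ip xy-\ip p{p'},\qquad\mathcal Q(Z)=[Z,Z].
\]
If $\hat x=(x,v(x))$, then $c_v(x,y)=\mathcal Q(\hat x-\hat y)$. A set of pairs is
therefore $c_v$-cyclically monotone precisely when
\begin{equation}\label{eq:cyc}
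 \sum_i[\hat x_i-\hat x_{i+1},\hat y_i]\ge0
\end{equation}
for every finite cycle of its elements $(x_i,y_i)$.

\begin{lemma}[Zeros of the Jacobian]\label{lem:jac}
Let $v$ be $1$-Lipschitz and let $W\subset\R^d$ be Borel. Let
$x:W\to\{q_0\}\times\R^d$ and $y:W\to\{q_1\}\times\R^d$ be Lipschitz maps such
that the pairs $(x(w),y(w))$ form a $c_v$-cyclically monotone set. Suppose that
for each $w\in W$ there is $\gamma>0$ with
\begin{equation}\label{eq:strict}
 c_v(y(w),y(w'))\ge\gamma|y(w)-y(w')|^2\quad\text{for all }w'\in W\text{ near }w.
\end{equation}
Then, at almost every $w\in W$ at which the $d\times d$ matrices $X=Dx(w)$ and
$Y=Dy(w)$ have no common kernel, $\det(X+zY)\ne0$ whenever
$\operatorname{Re}z>0$.
\end{lemma}

\begin{proof}
Extend $\hat x$ and $\hat y$ to Lipschitz maps on $\R^d$. Let $w$ be a density
point of $W$ at which they have differentials $\hat X$ and $\hat Y$. For each
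$\xi\in\R^d$, the set $W$ contains points $w+r\xi+o(r)$ as $r\to0$. Hence
\[
 \mathcal Q(\hat X\xi)\ge0,\qquad\mathcal Q(\hat Y\xi)\ge\gamma|Y\xi|^2 .
\]
Put $\mathfrak b(\xi,\eta)=[\hat X\xi,\hat Y\eta]$. The sum in \eqref{eq:cyc} does
not change when $\hat y(w)$ is subtracted from each $\hat y_i$. Passing to the
limit, we get $\sum_i\mathfrak b(\xi_i-\xi_{i+1},\xi_i)\ge0$ for every cycle.
Cycles of length two give $\mathfrak b(\xi,\xi)\ge0$. Fine polygons inscribed in
the curve $\xi\cos\theta+\eta\sin\theta$ give
$\mathfrak b(\xi,\eta)\ge\mathfrak b(\eta,\xi)$. Thus $\mathfrak b$ is symmetric.

Suppose that $(X+zY)(\xi+i\eta)=0$ with $\operatorname{Re}z>0$. The real and
imaginary parts of $(\hat X+z\hat Y)(\xi+i\eta)$ then lie in $\{0\}\times\R^m$,
where $\mathcal Q\le0$. By the symmetry of $\mathfrak b$, the sum of their
$\mathcal Q$-values equals
\[
 \mathcal Q(\hat X\xi)+\mathcal Q(\hat X\eta)
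 +|z|^2\bigl(\mathcal Q(\hat Y\xi)+\mathcal Q(\hat Y\eta)\bigr)
 +2\operatorname{Re}z\,\bigl(\mathfrak b(\xi,\xi)+\mathfrak b(\eta,\eta)\bigr).
\]
All the terms are nonnegative, so they vanish. It follows that $Y\xi=Y\eta=0$,
then that $X\xi=X\eta=0$, and finally that $\xi=\eta=0$.
\end{proof}

\begin{lemma}\label{lem:alg}
Let $p$ be a real binary form of degree $d$ such that $p(1,z)\ne0$ for
$\operatorname{Re}z>0$. Then
\[
 |p(\alpha,\beta)|\ge|p(\alpha,0)|\oplus_{\ce}|p(0,\beta)|
 \quad\text{for all }\alpha,\beta>0.
\]
\end{lemma}

\begin{proof}
Up to sign, $p$ is a product of linear and quadratic forms with nonnegative
coefficients. After multiplying the linear factors in pairs, we have $\ce$
factors $F$. Each satisfies $F(\alpha,\beta)\ge F(\alpha,0)+F(0,\beta)$. Apply
\eqref{eq:holder}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(ii)]
Fix a chart, points $q_0,q_1\in C$, and numbers $0<t<1$ and $r_0,r_1>0$. Put
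\[
 E=\{a\in A:f(a,q_0)\ge r_0,\ f(a,q_1)\ge r_1\},\qquad
 R=(1-t)^dr_0\oplus_{\ce}t^dr_1 .
\]
We claim that $f(a,q_t)\ge R$ for $\zeta$-almost every $a\in E$. Let $\nu_s$ be
the image of $\zeta|_E$ under $\Phi(\cdot,q_s)$. By \eqref{eq:slice}, its
$\Hh^d$-density at $\Phi(a,q_s)$, for $a\in E$, is $1/f(a,q_s)$. Thus
$\nu_i\le r_i^{-1}\Hh^d$ for $i=0,1$, and we must show that
$\nu_t\le R^{-1}\Hh^d$.

For $0<\theta<1$, let $\pi_\theta$ be an optimal coupling of $\nu_0$ and $\nu_1$
for the continuous cost $c_{\theta u}$. Its support is compact and
$c_{\theta u}$-cyclically monotone \cite[Theorem~5.10]{V}. Take two pairs
$(x,y)$ and $(x',y')$ in the support, and lift them by $v=\theta u$. By
\eqref{eq:cyc}, $[\hat x-\hat x',\hat y-\hat y']\ge0$. For $w=(1-t)x+ty$ and
$w'=(1-t)x'+ty'$ we deduce
\begin{align*}
 |w-w'|^2&\ge\mathcal Q\bigl((1-t)(\hat x-\hat x')+t(\hat y-\hat y')\bigr)\\
 &\ge(1-\theta^2)\bigl((1-t)^2|x-x'|^2+t^2|y-y'|^2\bigr).
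\end{align*}
So on the support, $x$ and $y$ are Lipschitz functions of $w$, which ranges over
a compact set $W\subset\{q_t\}\times\R^d$. Their differentials satisfy
$(1-t)X+tY=\Id$ almost everywhere, and \eqref{eq:strict} holds with
$\gamma=1-\theta^2$. Lemmas~\ref{lem:jac} and~\ref{lem:alg} give
\begin{equation}\label{eq:det}
 1\ge(1-t)^d|\det X|\oplus_{\ce}t^d|\det Y|\quad\text{almost everywhere on }W.
\end{equation}
Let $\nu^\theta$ be the image of $\pi_\theta$ under $(x,y)\mapsto w$. For Borel
$G\subset W$, the area formula yields
\[
 \nu^\theta(G)\le\nu_0(x(G))\le r_0^{-1}\int_G|\det X|\,d\Hh^d ,
\]
and likewise with $r_1$ and $Y$. Hence $\nu^\theta$ has a density $\rho$ with
$r_0\rho\le|\det X|$ and $r_1\rho\le|\det Y|$. By \eqref{eq:det}, $\rho\le1/R$.

Now let $\theta\to1$. The coupling along the leaves has $c$-cost zero, and
$c_{\theta u}\to c$ locally uniformly. Therefore any weak limit of the plans
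$\pi_\theta$ has $c$-cost zero. By \eqref{eq:zero}, it is concentrated on the
pairs $(\Phi(a,q_0),\Phi(a,q_1))$. It follows that $\nu^\theta\to\nu_t$ weakly,
so $\nu_t\le R^{-1}\Hh^d$. This proves the claim.

Let $q_0,q_1,t,r_0,r_1$ run through countable dense sets. By continuity,
$f(a,\cdot)$ satisfies \eqref{eq:two} on $C$ for almost every $a$.
Proposition~\ref{prop:charts} gives \eqref{eq:two} on $\ri S$, and part (i)
extends it to $S$.
\end{proof}

\section{Inheritance of interpolation inequalities}\label{sec:inherit}

Let $X$, $\mu$ and $h$ be as in Theorem~\ref{thm:B}. Let $L_h$ be the set of
interior points of $X$ that are Lebesgue points of $h$ with positive finite
value. We use these values of $h$ on $L_h$. If $\kappa>0$, the Bonnet--Myers
theorem \cite{O,S} shows that interior points of $X$ are at distance less than
$\pi\sqrt{(N-1)/\kappa}$ from each other. The coefficients below are therefore
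finite and continuous.

\begin{lemma}\label{lem:amb}
Put $e=0$ if $\mu$ is assumed to satisfy $\MCP(\kappa,N)$, and $e=N-n$ if it is
assumed to satisfy $\CD(\kappa,N)$. If $x_0,x_1,x_t\in L_h$ and $r=|x_0-x_1|$,
then
\[
 h(x_t)\ge H_0\oplus_eH_1,\quad\text{where}\quad
 H_0=\frac{\beta^{(1-t)}(r)h(x_0)}{(1-t)^n},\quad
 H_1=\frac{\beta^{(t)}(r)h(x_1)}{t^n}.
\]
\end{lemma}

\begin{proof}
Under $\MCP(\kappa,N)$, contract small balls about $x_1$ towards $x_0$. This gives
$h(x_t)\ge H_1$, as in \cite[Lemma~2.1]{C}. Symmetrically, $h(x_t)\ge H_0$.

Under $\CD(\kappa,N)$, the Brunn--Minkowski inequality
\cite[Proposition~2.1]{S} states that
\[
 \mu((1-t)B_0+tB_1)\ge\beta^{(1-t)}(\Theta)\mu(B_0)\oplus_N\beta^{(t)}(\Theta)\mu(B_1).
\]
Here $\Theta$ is the least distance between points of $B_0$ and $B_1$ if
$\kappa\ge0$, and the greatest if $\kappa<0$. For $0<\alpha<1$, take balls about
$x_0$ and $x_1$ of radii $\epsilon\alpha/(1-t)$ and $\epsilon(1-\alpha)/t$.
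Letting $\epsilon\to0$, we get
$h(x_t)\ge\alpha^nH_0\oplus_N(1-\alpha)^nH_1$. The supremum of the right side over
$\alpha$ is $H_0\oplus_{N-n}H_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(i) and (ii)]
For almost every leaf, Theorem~\ref{thm:A} applies, the convex set $S\cap X$ has
dimension $k$, and $\Hh^k$-almost all its points lie in $L_h$. Normalise $g=g_S$
so that $\mu_S=hg\,\Hh^k|_{S\cap X}$.

Take $\eta_0,\eta_1$ and $\pi$ as in \eqref{eq:cgtd}. By McCann's theorem
\cite{Mc}, the law of $x_t$ has an $\Hh^k$-density $f_t$, and
\begin{equation}\label{eq:mccann}
 \frac1{f_t(x_t)}\ge\frac{(1-t)^k}{f_0(x_0)}\oplus_k\frac{t^k}{f_1(x_1)}
 \qquad\pi\text{-almost everywhere}.
\end{equation}
In particular, $x_0,x_1,x_t\in L_h$ for $\pi$-almost every pair. We have
$1/\rho_t=hg/f_t$. Multiply \eqref{eq:mccann}, \eqref{eq:two} and the inequality
of Lemma~\ref{lem:amb}, using \eqref{eq:holder}. The powers of $t$ and of $1-t$
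cancel because $k+d=n$. The result is \eqref{eq:cgtd} with
\[
 M=k+\ce+e=n+e-\fl .
\]
This proves (i) and the first assertion of (ii).

For the last assertion, let $G^{1/d}$ be the concave envelope of $g^{1/d}$ on
$S$. By Carath\'eodory's theorem, $G(x)^{1/d}$ is the supremum of
$\sum_{i=0}^kt_ig(y_i)^{1/d}$ over all convex combinations
$x=\sum_{i=0}^kt_iy_i$ of points of $S$. Put $\ell=\ce$. Iterating
\eqref{eq:two} and then applying Jensen's inequality, we get
\[
 g(x)^{1/\ell}\ge\sum_{i=0}^k\bigl(t_ig(y_i)^{1/d}\bigr)^{d/\ell}
 \ge(k+1)^{1-d/\ell}\Bigl(\sum_{i=0}^kt_ig(y_i)^{1/d}\Bigr)^{d/\ell}.
\]
Hence $g\le G\le(k+1)^{\fl}g$. The function $G$ satisfies \eqref{eq:two} with the
exponent $d$ in place of $\ce$. The preceding argument therefore shows that
$\mu_S'=hG\,\Hh^k|_{S\cap X}$ satisfies \eqref{eq:cgtd} with $M=N$.
\end{proof}

\section{Zeros of the density and the loss of curvature}\label{sec:zeros}

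\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:C}]
It is enough to exclude zeros in the interior of $\Delta$, since we may lengthen
the segment slightly within $\ri S$. Let $p$ be the binary form of degree $d$
with $p(1-s,s)=P(s)$. The map $s\mapsto s/(1-s)$ takes the interior of $\Delta$
onto the right half-plane. So we must show that $p(1,z)\ne0$ for
$\operatorname{Re}z>0$.

\textbf{Codimension at most three.}
Write $p(\alpha,\beta)=\sum_ja_j\alpha^{d-j}\beta^j$, where $a_0,a_d>0$. There is
nothing to prove for $d=1$. For $d=2$, inequality \eqref{eq:two} says that
$a_1\ge0$. For $d=3$ it says that
\[
 a_1\alpha+a_2\beta\ge2\sqrt{a_0a_3\alpha\beta}\quad\text{for all }\alpha,\beta>0,
\]
so that $a_1,a_2>0$ and $a_1a_2\ge a_0a_3$. These are the Routh--Hurwitz
conditions for all zeros to lie in the closed left half-plane.

\textbf{Nondegenerate leaves.}
Fix a chart. Let $A'$ be the Borel set of labels $a$ for which the rank condition
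holds at $\Phi(a,q)$ for almost every $q\in C$. By Fubini's theorem, after
removing a $\zeta$-negligible set from $A'$, the condition holds for all $a\in A'$
and all $q$ in a countable dense subset of $C$. Take $q_0,q_1$ in this subset.
On $W=\Phi(A',q_0)$ define the continuous map $\tau(\Phi(a,q_0))=\Phi(a,q_1)$.

At $\tau(w)$, the form $\Id-Du^*Du$ is positive definite on vertical vectors.
Hence $y=\tau$ satisfies \eqref{eq:strict}. Next, the function
$(q,q')\mapsto c(\Phi(a,q),\Phi(a',q'))$ is nonnegative and separately affine on
$D\times D$. Any two values on $C$ of a nonnegative affine function on $D$ are
comparable, within a factor $K$ that depends only on $C$ and $D$. Therefore, for
$w'\in W$ near $w$,
\[
 \gamma|\tau(w)-\tau(w')|^2\le c(\tau(w),\tau(w'))\le K^2c(w,w')\le K^2|w-w'|^2 .
\]
Thus $\tau$ is pointwise Lipschitz, and $W$ is a countable union of Borel sets on
which $\tau$ is Lipschitz. The graph of $\tau$ has zero cost, so it is cyclically
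monotone. By Lemma~\ref{lem:jac}, at almost every point of $W$ we have
$\det(\Id+zD\tau)\ne0$ for $\operatorname{Re}z>0$. The area formula and
\eqref{eq:slice} give, for $\zeta$-almost every $a\in A'$ and all rational
$t\in(0,1)$,
\[
 f(a,q_t)=f(a,q_0)\det\bigl((1-t)\Id+tD\tau(\Phi(a,q_0))\bigr).
\]
Both sides are polynomials in $t$, so the left side has no zeros in the interior
of $\Delta$. Hurwitz's theorem extends this to all $q_0,q_1\in C$, and
Proposition~\ref{prop:charts} completes the proof.
\end{proof}

For $x\in\ri S$ and a unit tangent vector $v$, let $(-r_-,r_+)$ be the interval
of those $s$ for which $x+sv\in\ri S$. The length of $v$ in the Hilbert metric of
$S$ is
\[
 \mathfrak h(x,v)=\frac12\Bigl(\frac1{r_-}+\frac1{r_+}\Bigr),
 \qquad\text{where }1/\infty=0.
\]
For a density $e^{-W}$ in dimension $k$, the Bakry--\'Emery tensor is
$\Ric_N=D^2W-DW\otimes DW/(N-k)$. The last term is omitted for $N=\infty$. For
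$N=k$, one requires $W$ to be constant and sets $\Ric_N=0$.

\begin{corollary}[Pointwise loss of curvature]\label{cor:ric}
Suppose that $\mu=e^{-\psi}\lambda|_X$ is finite, that $\psi$ is of class $C^2$ in
the interior of $X$, and that $\Ric_N\ge\kappa$ there, where $N\in[n,\infty]$. On
almost every leaf, the tensor of $\mu_S$ satisfies
\[
 \Ric_N(v,v)\ge\kappa-C_d\,\mathfrak h(x,v)^2
\]
at all points $x\in\ri S$ interior to $X$ and for all unit tangent vectors $v$.
The constant $C_d$ depends only on $d$. If $d\le3$ or the leaf is nondegenerate,
one can take $C_d=2\fl$. For every $d$, no smaller constant works for all maps.
\end{corollary}

\begin{proof}
Put $\varphi(s)=g_S(x+sv)/g_S(x)$. For $n<N<\infty$ we have
\[
 \frac{(\alpha+\beta)^2}{N-k}\le\frac{\alpha^2}{N-n}+\frac{\beta^2}{d}.
\]
This gives $\Ric_N(v,v)\ge\kappa-\mathcal L$, where
$\mathcal L=(\log\varphi)''(0)+\varphi'(0)^2/d$. The same bound is immediate for
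$N=n$ and $N=\infty$.

By \eqref{eq:two} with $t=1/2$, we have $0\le\varphi(s)\le2^d$ for
$|s|<\min\{r_-,r_+\}$. Since $\varphi$ is a polynomial of degree at most $d$,
equivalence of norms and scaling give
$\mathcal L\le\varphi''(0)\le C_d\mathfrak h^2$.

When Theorem~\ref{thm:C} applies, write $\varphi(s)=\prod_{j=1}^d(1+sz_j)$. The
zeros of $\varphi$ avoid every disc whose diameter is a compact subinterval of
$(-r_-,r_+)$. Hence the numbers $z_j$ lie in the closed disc with diameter
$[-1/r_+,1/r_-]$, which has radius $\mathfrak h$. At most $2\fl$ of them are
nonreal, so
\[
 \mathcal L=-\sum_jz_j^2+\frac1d\Bigl(\sum_jz_j\Bigr)^2
 \le\sum_j(\operatorname{Im}z_j)^2\le2\fl\,\mathfrak h^2 .
\]
The optimality statement is proved in Section~\ref{sec:examples}.
\end{proof}

Rescaling makes the loss of curvature arbitrarily large
\cite[Section~7.3]{C}. The corollary shows that large losses occur only near the
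relative boundary of a leaf.

\section{Monotone fibres}\label{sec:mono}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $\Omega$ be the interior of $\dom\mathcal A$. The domain of a maximal
monotone relation is nearly convex \cite[Theorem~12.41]{RW}. So either it is
negligible, and there is nothing to prove, or $\Omega$ is convex and
$\dom\mathcal A\subset\overline\Omega$. Multiplying a measure by a function
multiplies its conditional measures by that function, up to normalisation. It
therefore suffices to prove the density formula for
$h(x)=e^{-|x|^2}\mathbf 1_\Omega(x)$.

We use the following facts from \cite[Lemma~5.2, Proposition~5.4 and its
proof]{C}. The leaves of the $1$-Lipschitz map $(\Id+\epsilon\mathcal A)^{-1}$ are
the sets $\epsilon p+F_p$. Let $\eta_\epsilon$ be the quotient measure of $\mu$ on
the labels $p$ of these leaves, and let $\mu_p^\epsilon$ be the conditional
measures, translated back to $F_p$. Let $\eta$ be the quotient measure for the
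fibres. Then there is a sequence $\epsilon_j\to0$ such that
$\sum_j\norm{\eta_{\epsilon_j}-\eta}_{\mathrm{TV}}<\infty$ and, for $\eta$-almost
every $p$, $\mu_p^{\epsilon_j}\to\mu_p$ in total variation.

By Theorem~\ref{thm:A} and the Borel--Cantelli lemma, for $\eta$-almost every $p$
and all large $j$,
\[
 \mu_p^{\epsilon_j}=h(\cdot+\epsilon_jp)\,g_j\,\Hh^k|_{F_p},
\]
where $g_j$ is a nonnegative polynomial on $F_p$ of degree at most $d$ that
satisfies \eqref{eq:two}. We may assume that $\mu_p(F_p\cap\Omega)=1$. Then $F_p$
meets $\Omega$ and lies in $\overline\Omega$, so $\ri F_p\subset\Omega$. On compact
subsets of $\ri F_p$, the functions $h(\cdot+\epsilon_jp)$ converge uniformly to
$h>0$. Hence $(g_j)$ is a Cauchy sequence in $L^1$ of a relative ball, and its
coefficients converge.

The limit polynomial $g_p$ satisfies \eqref{eq:two}, and
$\mu_p=hg_p\Hh^k$ on $\ri F_p$. The relative boundary has no mass for any
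$\mu_p^{\epsilon_j}$, and so none for $\mu_p$. Thus $g_p\not\equiv0$, and
\eqref{eq:two} makes $g_p$ positive on $\ri F_p$. The arguments of
Section~\ref{sec:inherit} use only the density formula and \eqref{eq:two}, so they
apply to $\mu_p$.
\end{proof}

\section{Examples and sharpness}\label{sec:examples}

\subsection{Leaves with a prescribed density}

\begin{proposition}\label{prop:ex}
Let $P$ be a real polynomial of degree at most $d$, positive at $0$ and without
zeros in $\Delta$. There is a $1$-Lipschitz map $u:\R^n\to\R^{n+d}$ with a
non-negligible family of $k$-dimensional leaves, each containing a segment
$(x_s)_{0\le s\le1}$ such that $x_s$ has first coordinate $s$ and $g_S(x_s)$ is
proportional to $P(s)$.
\end{proposition}

\begin{proof}
Taking the product of a map with the identity of $\R^{k-1}$ multiplies each leaf
by $\R^{k-1}$ and does not change the densities. So we may assume that $k=1$, and
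also that $P(0)=1$.

The hypothesis on the zeros means that $P(s)=\prod_{j=1}^d(1-s+s\tau_j)$ with
$\operatorname{Re}\tau_j>0$. Let $T$ be a real normal matrix with eigenvalues
$\tau_j$. Then $\ip{T\eta}\eta>0$ for $\eta\ne0$, and
$\det((1-s)\Id+sT)=P(s)$. For small $\epsilon\in(0,1)$, the form
$\epsilon|\xi|^2+\epsilon|\eta|^2+2\ip\xi\eta$ is negative definite on the subspace
$\{\xi+T\eta=0\}$. By compactness of the unit sphere, the left side of
\begin{equation}\label{eq:B}
 |\xi+T\eta|^2-\gamma\bigl(\epsilon|\xi|^2+\epsilon|\eta|^2+2\ip\xi\eta\bigr)
 =|B_0\xi+B_1\eta|^2
\end{equation}
is then positive definite for small $\gamma>0$. So \eqref{eq:B} holds for some
linear maps $B_0,B_1:\R^d\to\R^{2d}$.

For $a\in\R^d$ with $|a|\le\delta$, and for $0\le s\le1$, put
$\varrho_a=\sqrt{1-2\gamma(1-\epsilon)|a|^2}$ and
\[
 x_a(s)=\bigl(s,(1-s)a+sTa\bigr),\qquad
 u(x_a(s))=\bigl((s-\tfrac12)\varrho_a,\ (1-s)B_0a+sB_1a\bigr).
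\]
The map $(a,s)\mapsto x_a(s)$ is injective, so $u$ is well defined. From
\eqref{eq:B} we compute
\begin{align*}
 c(x_a(i),x_b(i))&=\gamma\epsilon|a-b|^2-\tfrac14(\varrho_a-\varrho_b)^2
 \qquad(i=0,1),\\
 c(x_a(0),x_b(1))&=\gamma|a-b|^2+\tfrac14(\varrho_a-\varrho_b)^2 .
\end{align*}
The second formula with $a=b$ shows that $u$ is an affine isometry on each
segment $x_a$. Hence $c(x_a(s),x_b(t))$ is separately affine in $s$ and $t$. The
function $a\mapsto\varrho_a$ has zero derivative at $0$. For small $\delta$,
therefore,
\[
 c(x_a(s),x_b(t))\ge\tfrac12\gamma\epsilon|a-b|^2
\]
at the four corners of $[0,1]^2$, and so on the whole square. Thus $u$ is
$1$-Lipschitz on the union of the segments. Extend it to $\R^{d+1}$ by
Kirszbraun's theorem.

The map $(a,s)\mapsto x_a(s)$ is a diffeomorphism of $\{|a|<\delta\}\times(0,1)$
onto an open set $O$, with Jacobian $P(s)$. By the last inequality, the leaf
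containing the segment $x_a$ meets $O$ only in that segment. Being convex, it is
one-dimensional. Each segment has constant speed, so change of variables and
uniqueness of disintegration show that $g_S(x_a(s))$ is proportional to $P(s)$
for almost every $a$.
\end{proof}

A polynomial without zeros in $\Delta$ has none in a slightly larger concentric
disc. Applying the proposition after the corresponding affine change of $s$, we
can place both endpoints in $\ri S$. This proves the converse in
Theorem~\ref{thm:C}.

\subsection{Optimality of the constants}

\begin{proof}[Sharpness in Theorem~\ref{thm:A}]
Fix $t\in(0,1)$ and $a,b>0$. Put $l(s)=1$ if $d$ is even, and
$l(s)=a(1-t)(1-s)+bts$ if $d$ is odd. For $\epsilon>0$,
Proposition~\ref{prop:ex} applies to
\[
 P_\epsilon(s)=l(s)\bigl(a(1-s)^2+\epsilon s(1-s)+bs^2\bigr)^{\fl}.
\]
As $\epsilon\to0$, the left side of \eqref{eq:two} tends to
$(a(1-t)^2+bt^2)^{\ce}$, which is the value of the right side. The ratio
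$P_\epsilon(1)/P_\epsilon(0)$ can be prescribed by choosing $b/a$.
\end{proof}

\begin{proof}[Optimality in Theorem~\ref{thm:B} and Corollary~\ref{cor:ric}]
Take $a=b=1$ and $t=1/2$ above. Then $P_\epsilon$ is symmetric about $1/2$, and
\[
 \frac{P_\epsilon(1/2)}{P_\epsilon(0)}\to2^{-\fl},\qquad
 (\log P_\epsilon)''(1/2)\to8\fl\qquad\text{as }\epsilon\to0.
\]
Let $X=[0,1]\times[-R,R]^{n-1}$ contain the segments of
Proposition~\ref{prop:ex}, and let $s$ denote the first coordinate.

Suppose that $h$ is a continuous function of $s$, symmetric about $1/2$. Test
\eqref{eq:cgtd}, with $\kappa=0$ and $t=1/2$, on the uniform measure of a small
ball in the leaf and its translate along the segment. Letting the balls shrink to
the two ends of the segment, we obtain
\begin{equation}\label{eq:test}
 (hP_\epsilon)(1/2)\ge2^{M-N}(hP_\epsilon)(0).
\end{equation}
The condition $\QCD(Q,0,N)$ gives the same inequality with $1/Q$ in place of
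$2^{M-N}$.

The density $h=1$ satisfies $\CD(0,N)$, and \eqref{eq:test} forces $M\le N-\fl$
and $Q\ge2^{\fl}$. The density $h=\max\{s,1-s\}^{N-n}$ satisfies $\MCP(0,N)$ on
$X$. Indeed, $s$ and $1-s$ are nonnegative affine functions on $X$, so
$h(x_t)\ge t^{N-n}h(x_1)$. For this density, \eqref{eq:test} forces
$M\le n-\fl$.

Finally, let $h=1$ and let the segment have length $L$. At its midpoint and in
its direction, $\mathfrak h\le2/L$, while
$\Ric_N(v,v)=-(\log P_\epsilon)''(1/2)/L^2$. Hence $C_d\ge2\fl$.
\end{proof}

\end{document}
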